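\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\W}{{\cal W}}
\newcommand{\Y}{{\cal Y}}
\newcommand{\Sch}{{\mathfrak S}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Des}{{\rm Des}}
\newcommand{\Sym}{{\rm Sym}}

\begin{document}

\title{Random Reduced Words and the Boundary Problem for the Weak Order on Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Young's lattice is the part of the weak order formed by the permutations with one prescribed descent. The boundary problem for the weak order asks for all random infinite reduced words that are uniform given the permutation reached. We solve it for permutations with descents in an arbitrary finite set. An extreme solution is specified by Thoma parameters together with finitely many cuts of an oriented paintbox, and is given by an explicit divided difference. Every extreme solution for the whole weak order is a limit of these.
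\end{abstract}

\section{Introduction}

A graded graph with root $\varnothing$ and edges $\mu\nearrow\lambda$ carries the recursion
\begin{equation}\label{rec}
p(\mu)=\sum_{\lambda:\,\mu\nearrow\lambda}p(\lambda),\qquad p(\varnothing)=1.
\end{equation}
Its nonnegative solutions describe the random infinite paths whose first $n$ steps are uniformly distributed given the $n$th vertex. The extreme solutions form the {\it boundary\/} of the graph. For Young's lattice $\Y$ the boundary was found by Edrei \cite{Edrei} and Thoma \cite{Thoma}. Call
\begin{equation}\label{edrei}
f(z)=e^{\gamma z}\prod_{j\ge1}\frac{1+\beta_jz}{1-\alpha_jz},\qquad
\alpha_1\ge\alpha_2\ge\dots\ge0,\quad \beta_1\ge\beta_2\ge\dots\ge0,\quad\gamma\ge0,
\end{equation}
an {\it Edrei function\/} if its {\it mass\/} $|f|=\gamma+\sum(\alpha_j+\beta_j)$ is finite. The boundary of $\Y$ is parametrised by the Edrei functions of mass one.

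Gnedin and Olshanski \cite{GO} determined the boundary of the graph of zigzag diagrams, whose paths record permutations growing by insertion of new entries. They combined two elementary solutions by a mixing operation due to Kerov, obtained solutions indexed by {\it oriented paintboxes}, and showed that there are no other extreme ones. Their conjecture on the Martin boundary was proved by Tarrago \cite{Tarrago}. The boundary is also known for the Jack and Macdonald deformations of $\Y$ \cite{KOO,Matveev}, and for $k$--bounded partitions \cite{LT}, which form the Grassmannian part of an affine weak order. In each of these graphs the branching is multiplication by a fixed element of a commutative algebra. The ring theorem of Vershik and Kerov (see \cite[Section 8.7]{GO}) then identifies the extreme solutions with characters.

A permutation can also be grown by adjacent transpositions, each creating one new inversion. This gives the {\it weak order\/} $\W$ on the finitary permutations of $\Z$. Its paths are reduced words, enumerated in \cite{Stanley,EG} and studied in probability as sorting networks \cite{AHRV,GR}. For a finite set $D\subset\Z$, the permutations with descents in $D$ form a graph $\W_D$ with finite levels. They index the Schubert cells of an infinite partial flag variety. When $D$ is a single point, $\W_D$ is Young's lattice. For larger $D$ the branching comes from the noncommutative nil-Coxeter algebra, and there is no general product formula for the number of paths. We know of no earlier description of the boundary of $\W_D$ for any $D$ with two or more points.

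In this paper we find the boundary for every finite $D$. Translate $D$ so that $\min D=0$, and let $\max D=r$. Given $f$ of mass one, fill $[0,1]$ from left to right with open intervals of lengths $\beta_1,\beta_2,\dots$, then a closed gap of length $\gamma$, and then open intervals of lengths $\dots,\alpha_2,\alpha_1$. This is an oriented paintbox. A {\it cut\/} is a point $\eta$ outside the open intervals, and $g_\eta$ is the factor of $f$ made from the parameters to the left of $\eta$. Choose cuts $\zeta_1,\dots,\zeta_r$, with repetitions allowed only in the gap. Let $\zeta^+$ be their decreasing rearrangement, and $\sigma$ the shortest permutation taking $\zeta^+$ to $\zeta$. With $\partial_w$ denoting divided differences, put
\begin{equation}\label{answer}
p_{f,\zeta}(w)={\rm const}\cdot\partial_w\partial_\sigma
\Big[\prod_{i\le0}f(x_i)\prod_{i=1}^r g_{\zeta_i^+}(x_i)\Big]\Big|_{x=0}.
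\end{equation}
The main result (Theorem \ref{main}) says that these functions, with $\zeta_i\le\zeta_{i+1}$ whenever $0<i<r$ and $i\notin D$, are distinct and form the whole boundary of $\W_D$. For $r=0$ this is the Edrei--Thoma theorem, which we use. For $r=1$ and $f=e^z$ it is a form of Hausdorff's moment theorem.

For the whole graph $\W$, whose levels are infinite, we obtain less than a parametrisation. Theorem \ref{whole} shows that every solution is a mixture of functions (\ref{answer}) on each finite symmetric group, and that every extreme solution is a limit of such functions.

The paper is organised as follows. Section 2 introduces the graph. In Section 3 we encode solutions by series of Schubert polynomials and extract the parameter $f$. Section 4 constructs the solutions (\ref{answer}). In Section 5 we remove the poles of $f$ one at a time, an idea that goes back to \cite{ASW} and is also used in \cite{Matveev}. Section 6 treats $f=e^z$. Its key step is a complete monotonicity property, which we obtain by integrating over a subvariety of a flag variety. Section 7 proves completeness, and Section 8 contains complements and open questions.

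\section{The graph of the weak order}

Let $s_i$ be the transposition of $i$ and $i+1$. For a permutation $w$ of $\Z$ that moves finitely many points, let $\ell(w)$ be the number of inversions, and let $\Des(w)=\{i: w(i)>w(i+1)\}$.

\begin{definition}
The graph $\W$ has these permutations as vertices and the identity $e$ as root. Its edges are $w\nearrow s_jw$ with $\ell(s_jw)=\ell(w)+1$. For $D\subset\Z$, the subgraph $\W_D$ consists of the $w$ with $\Des(w)\subset D$.
\end{definition}

A path from the root has vertices $w_n=s_{a_n}\cdots s_{a_1}$, where $a_1a_2\ldots$ is an infinite reduced word. Think of $w_n(i)$ as the position of {\it wire\/} $i$ at time $n$. Each step crosses two neighbouring wires, and no two wires cross twice. Hence $\Des(w_n)$ increases with $n$.

A nonnegative function on $\W$ is {\it harmonic\/} if its value at each vertex is the sum of its values at the successors. It is a {\it probability function\/} if also $p(e)=1$. It then defines a random reduced word, which begins with $a_1\ldots a_n$ with probability $p(s_{a_n}\cdots s_{a_1})$.

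Extension by zero identifies the probability functions on $\W_D$ with a face of the set of probability functions on $\W$. For finite $D$ this face is a projective limit of finite-dimensional simplices. As in \cite[Section 2]{GO}, each of its points is therefore a unique mixture of extreme points.

The following operation conditions on the first letter and then erases it. Put $(T_ip)(w)=p(ws_i)$ if $i\notin\Des(w)$, and $(T_ip)(w)=0$ otherwise.

\begin{lemma}\label{shift}
If $p$ is harmonic, so is $T_ip$. If $p$ spans an extreme ray of the cone of harmonic functions, so does $T_ip$, unless it vanishes.
\end{lemma}

\begin{proof}
The map $w\mapsto ws_i$ is an isomorphism from the subgraph $\{w:i\notin\Des(w)\}$ onto $U=\{w:i\in\Des(w)\}$. All successors of a vertex of $U$ lie in $U$. This gives the first claim.

Let $q\le T_ip$ be harmonic. Define $\tilde q(w)=q(ws_i)$ on $U$ and $\tilde q=0$ elsewhere. Write $\Sigma$ for summation over successors. Then $\tilde q\le\Sigma\tilde q\le p$, and $\tilde q=\Sigma\tilde q$ on $U$. So $\Sigma^n\tilde q$ increases to a harmonic function that is at most $p$ and equals $\tilde q$ on $U$. If $p$ is extreme, this function is a multiple of $p$, and then $q$ is a multiple of $T_ip$.
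\end{proof}

\section{The algebra of Schubert polynomials}

Let $x=(x_i)_{i\in\Z}$. The {\it back stable Schubert polynomial\/} of $w$ is
\begin{equation}\label{BJS}
\Sch_w=\sum_{w=s_{b_1}\cdots s_{b_n}}\ \sum_{i_1\le\dots\le i_n}x_{i_1}\cdots x_{i_n}
\end{equation}
\cite{BJS,LLS}. The outer sum is over reduced words. In the inner sum $i_k\le b_k$ for all $k$, and $i_k<i_{k+1}$ whenever $b_k<b_{k+1}$. Dropping the conditions $i_k\le b_k$ gives the Stanley symmetric function $F_w$. Formula (\ref{BJS}) is compatible with translations of $\Z$.

The operators $\partial_i=(1-s_i)/(x_i-x_{i+1})$ satisfy the braid relations and $\partial_i^2=0$. Their product along a reduced word of $w$ is denoted $\partial_w$. Any product of the $\partial_i$ expands as
\begin{equation}\label{expand}
\sum_u\rho_u\,u,\qquad (uF)(\dots,x_i,\dots)=F(\dots,x_{u(i)},\dots),
\end{equation}
where $u$ runs over the products of subwords. Each $\rho_u$ is a rational function whose denominator is a product of differences of variables. For $\partial_w$, only $u\le w$ in the Bruhat order occur, and $\rho_w\ne0$.

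Let $\Sym$ be the algebra of symmetric functions in $(x_i)_{i\le0}$, and let $[0,r]=\{0,\dots,r\}$ when used as a descent set. We use the following known facts; see \cite{LLS} and \cite[Chapter 10]{Fulton}.

\begin{itemize}
\item[(S1)] $\partial_i\Sch_w=\Sch_{ws_i}$ if $i\in\Des(w)$, and $\partial_i\Sch_w=0$ otherwise. The $\Sch_w$ with $w\in\W_{[0,r]}$ form a basis of $\Sym\otimes\R[x_1,\dots,x_r]$.
\item[(S2)] If new variables $y$ are placed to the left of all the $x_i$, then $\Sch_w(y,x)=\sum F_u(y)\Sch_v(x)$. The sum is over $w=uv$ with $\ell(w)=\ell(u)+\ell(v)$. Each $F_u$ is a nonnegative combination of Schur functions \cite{EG}.
\item[(S3)] A product of Schubert polynomials is a nonnegative combination of Schubert polynomials. The Schur functions in $(x_i)_{i\le k}$ are Schubert polynomials.
\item[(S4)] Let $E_0\subset\dots\subset E_r$ be subbundles of a trivial bundle on a complex projective variety $X$, with each $E_i/E_{i-1}$ of rank one. In $\Sch_w$, $w\in\W_{[0,r]}$, substitute the Chern roots of $E_0^*$ (padded with zeros) for $(x_i)_{i\le0}$, and $-c_1(E_i/E_{i-1})$ for $x_i$. The resulting class has nonnegative integral over $X$. Indeed, it is zero or the pull-back of a Schubert class, and Kleiman's transversality theorem \cite{Kleiman} applies.
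\item[(S5)] Setting one variable to zero and renumbering the others consecutively turns $\Sch_w$ into a nonnegative combination of Schubert polynomials \cite{BS}.
\end{itemize}

We encode a function $p$ on $\W_{[0,r]}$ by the series $\Psi=\sum p(w)\Sch_w$, and call $\Psi$ {\it positive\/} if $p\ge0$. By (S1),
$$p(w)=(\partial_w\Psi)(0),$$
and $T_i$ corresponds to $\partial_i$.

Let $I\subset\Z$ be a finite interval. A series in $(x_i)_{i\in I}$ is {\it positive on $I$\/} if $\partial_w$ applied to it has nonnegative constant term for every permutation $w$ of $I$. Thus $\Psi$ is positive if and only if, for all large $I$, it becomes positive on $I$ when the other variables are set to zero. Positivity on $I$ is unaffected by multiplication by a symmetric series in $(x_i)_{i\in I}$ with constant term one.

\begin{definition}
For an Edrei function $f$, let $C_r(f)$ be the closed cone of all $\Phi\in\R[[x_1,\dots,x_r]]$ such that $\Phi\prod_{i\le0}f(x_i)$ is positive.
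\end{definition}

\begin{lemma}\label{cone}
{\rm(a)} $C_r(f)$ is stable under $\partial_i$ for $0<i<r$.

{\rm(b)} $C_r(f)C_r(g)\subset C_r(fg)$, and $f(x_1)\cdots f(x_k)\in C_r(f)$ for $0\le k\le r$. Moreover, $\Phi\in C_{r-1}(f)$ if and only if $f(x_1)\Phi(x_2,\dots,x_r)\in C_r(f)$.

{\rm(c)} If $\Phi\in C_r(f)$, then $0\le\Phi\le\Phi(0)f(x_1)\cdots f(x_r)$ coefficientwise.

{\rm(d)} Put $f^*(z)=1/f(-z)$, which exchanges $\alpha$ and $\beta$. Then
$$\Phi\mapsto\Phi^*=\Phi(-x_r,\dots,-x_1)f^*(x_1)\cdots f^*(x_r)$$
is a linear bijection from $C_r(f)$ onto $C_r(f^*)$.
\end{lemma}

\begin{proof}
Part (a) follows from (S1). Part (b) follows from (S3), translation invariance, and the Schur positivity of $\prod f(y_i)$.

For (c), let $\Psi=\Phi\prod_{i\le0}f(x_i)=\sum p(w)\Sch_w$. We recover $\Phi$ by setting $x_i=0$ for $i\le0$. By (\ref{BJS}) it has nonnegative coefficients and is dominated by $\sum p(w)F_w(x_1,\dots,x_r)$. By (S2),
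\begin{equation}\label{stanley}
\sum_w p(w)F_w(y)=\Psi(y,0)=\Phi(0)\prod_i f(y_i).
\end{equation}

For (d), take $I=\{-m,\dots,r+1+m\}$. The substitution $x_i\mapsto-x_{r+1-i}$ conjugates $\partial_i$ to $\partial_{r-i}$, so it preserves positivity on $I$. Apply it to the restriction of $\Psi$ and multiply by $\prod_{i\in I}f^*(x_i)$. The result is $\Phi^*\prod_{-m\le i\le0}f^*(x_i)$. Finally, $\Phi^{**}=\Phi$.
\end{proof}

Although $\W_D$ is not a multiplicative graph in the above sense, $\Sym$ acts on its harmonic functions. The argument behind the ring theorem therefore extracts part of the boundary parameter.

\begin{proposition}\label{fibre}
The extreme probability functions on $\W_{[0,r]}$ correspond bijectively to the pairs $(f,\Phi)$, where $|f|=1$, $\Phi(0)=1$ and $\Phi$ spans an extreme ray of $C_r(f)$. The correspondence is
$$\sum p(w)\Sch_w=\Phi\prod_{i\le0}f(x_i).$$
\end{proposition}

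\begin{proof}
Write $\Psi(y,x)=\sum_\lambda s_\lambda(y)\,(s_\lambda^\perp\Psi)(x)$. The operators $s_\lambda^\perp$ are the usual skewing operators on the factor $\Sym$, and they form a representation of the algebra of symmetric functions. By (S2) they preserve positivity, and
\begin{equation}\label{xi}
s_1^\perp\Sch_w=\sum_{v:\,v\nearrow w}\Sch_v.
\end{equation}
(This operator was studied in \cite{Nenashev}.) So $p\ge0$ is harmonic exactly when $s_1^\perp\Psi=\Psi$. In particular, every element of $C_r(f)$ with $|f|=1$ gives a harmonic function.

Let $p$ be extreme. For each $n$,
$$\Psi=(s_1^\perp)^n\Psi=\sum_{|\lambda|=n}\dim\lambda\cdot s_\lambda^\perp\Psi,$$
and all the summands are positive and harmonic. Hence $s_\lambda^\perp\Psi=\chi(s_\lambda)\Psi$, where $\chi$ is a character with $\chi(s_\lambda)\ge0$ and $\chi(s_1)=1$. By the Edrei--Thoma theorem, $\Psi(y,x)=\Psi(x)\prod f(y_i)$ for some $f$ of mass one. Setting $x_i=0$ for $i\le0$ shows that $\Psi$ has the stated form. Clearly $\Phi$ is extreme in $C_r(f)$, and (\ref{stanley}) determines $f$.

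Conversely, let $\Phi$ be extreme in $C_r(f)$, and write the corresponding $p$ as a mixture of extreme probability functions. By (\ref{stanley}) and the extremality of $f$ for $\Y$, almost all components have the same parameter $f$. They thus come from $C_r(f)$, and must equal $p$.
\end{proof}

\section{Kerov's construction and the cuts of a paintbox}

By Lemma \ref{cone}(b), positive series can be multiplied. This is our counterpart of Kerov's mixing \cite[Section 4]{GO}. The elementary series are $\prod_{i\le k}f(x_i)$, which describe the growth of a Young diagram at the descent $k$. Products alone do not give the whole boundary, so we also apply divided differences.

\begin{definition}
The set $A(f)\subset[0,|f|]$ of {\it cuts\/} of $f$, and the functions $g_\eta$ for $\eta\in A(f)$, are as follows:
$$
\begin{array}{lll}
\eta=\beta_1+\dots+\beta_{j-1}&(\beta_j>0),& g_\eta=\prod_{i<j}(1+\beta_iz);\\[3pt]
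\eta=\sum_i\beta_i+q&(0\le q\le\gamma),& g_\eta=e^{qz}\prod_i(1+\beta_iz);\\[3pt]
\eta=|f|-\alpha_1-\dots-\alpha_{j-1}&(\alpha_j>0),& g_\eta=f(z)\prod_{i<j}(1-\alpha_iz).
\end{array}
$$
Cuts of the first and third kinds are {\it atomic}. A sequence $\zeta\in A(f)^r$ is {\it admissible\/} if no atomic cut occurs in it twice.

Let $\sigma(i)$ be the position of the $i$th largest entry of $\zeta$, with equal entries read from left to right. Put $\zeta_i^+=\zeta_{\sigma(i)}$ and
$$\Phi_\zeta=\partial_\sigma\big[g_{\zeta_1^+}(x_1)\cdots g_{\zeta_r^+}(x_r)\big].$$
For $r=0$, put $\Phi_\zeta=1$.
\end{definition}

\begin{proposition}\label{construct}
Let $\zeta$ be admissible.

{\rm(a)} $\Phi_\zeta\in C_r(f)$.

{\rm(b)} For $0<i<r$, $\partial_i\Phi_\zeta=\Phi_{s_i\zeta}$ if $\zeta_i>\zeta_{i+1}$, and $\partial_i\Phi_\zeta=0$ otherwise.

{\rm(c)} If $\zeta_k$ is larger than all other entries, and $\zeta'$ is obtained by deleting it, then
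$$\Phi_\zeta=\partial_{k-1}\cdots\partial_1\big[g_{\zeta_k}(x_1)\Phi_{\zeta'}(x_2,\dots,x_r)\big].$$

{\rm(d)} $(\Phi_\zeta)^*=\Phi_{\zeta^*}$, where $\zeta_i^*=|f|-\zeta_{r+1-i}$ is an admissible sequence for $f^*$.
\end{proposition}

\begin{proof}
(a) In the list $f,g_{\zeta_1^+},\dots,g_{\zeta_r^+},1$, the ratio of each term to the next is an Edrei function. Call these ratios $e_0,\dots,e_r$. Then $\prod_i g_{\zeta_i^+}(x_i)=\prod_{k=0}^re_k(x_1)\cdots e_k(x_k)$, and Lemma \ref{cone}(a),(b) applies.

(b) If $\zeta_i>\zeta_{i+1}$, the permutation attached to $s_i\zeta$ is $s_i\sigma$, which is longer than $\sigma$. If $\zeta_i<\zeta_{i+1}$, use the first case and $\partial_i^2=0$. If $\zeta_i=\zeta_{i+1}$, then $s_i\sigma=\sigma s_j$ with $\zeta_j^+=\zeta_{j+1}^+$, and $\partial_j$ annihilates the product.

(c) We have $\sigma=s_{k-1}\cdots s_1\cdot(1\times\sigma')$, where $\sigma'$ is attached to $\zeta'$, and the lengths add.

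(d) The function attached to the cut $|f|-\eta$ of $f^*$ is $g_\eta(-z)f^*(z)$. The permutation attached to $\zeta^*$ is $w_0\sigma w_0$, where $w_0$ reverses $\{1,\dots,r\}$. The symmetric factor $\prod f^*(x_i)$ commutes with divided differences.
\end{proof}

\begin{example}
Let $f=e^z$, so that $A(f)=[0,1]$ and $g_\eta=e^{\eta z}$. For $r=1$ the first letter is $1$ with probability $\zeta_1$, and $0$ otherwise.

For decreasing $\zeta$, the value $p_{f,\zeta}(w)$ is the dual Schubert polynomial of Postnikov and Stanley \cite{PS} at $(\dots,1,1,\zeta_1,\dots,\zeta_r,0,0,\dots)$. Its harmonicity is related to the identities in \cite{HPSW}.

For strictly increasing $\zeta$,
$$\Phi_\zeta=\det\big[e^{\zeta_j^+x_i}\big]\Big/\prod_{i<j}(x_i-x_j),$$
a multiple of the Harish-Chandra--Itzykson--Zuber integral.
\end{example}

\section{Removing the poles}

Suppose that $\alpha=\alpha_1>0$, and put $f_1=(1-\alpha z)f$. By Lemma \ref{cone} we have linear maps
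$$
\begin{array}{ll}
\iota_0:C_r(f_1)\to C_r(f),&\iota_0\Phi=\Phi,\\[3pt]
\iota_k:C_{r-1}(f_1)\to C_r(f),&\iota_k\Phi=\partial_{k-1}\cdots\partial_1[f(x_1)\Phi(x_2,\dots,x_r)]\quad(1\le k\le r).
\end{array}
$$
Informally, $\iota_k$ makes wire $k$ the fastest one, and $\iota_0$ gives this role to a wire starting at a nonpositive position.

\begin{proposition}\label{peel}
Every $\Phi\in C_r(f)$ can be written in exactly one way as $\sum_{k=0}^r\iota_k\Phi_k$, with $\Phi_0\in C_r(f_1)$ and $\Phi_1,\dots,\Phi_r\in C_{r-1}(f_1)$.
\end{proposition}

\begin{proof}
Write $f=\sum c_nz^n$. The only singularity of $f$ on its circle of convergence is the pole $1/\alpha$, so $c_{n+1}/c_n\to\alpha$. In particular, the coefficients $c_n-\alpha c_{n-1}$ of $f_1$ are $o(c_n)$.

Fix a Banach limit LIM, that is, a positive shift-invariant linear extension of the limit to bounded sequences. Call a series $F$ in $x_0,\dots,x_r$ {\it tame\/} if $[x_i^n\,m]F=O(c_n)$ for every $i$ and every monomial $m$ in the variables other than $x_i$. For tame $F$, define a series $R_iF$ in those other variables by
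$$[m]R_iF={\rm LIM}_n\ c_n^{-1}[x_i^n\,m]F.$$
Shift invariance gives $R_i(x_iF)=\alpha^{-1}R_iF$. So $R_i$ commutes with multiplication by a polynomial, provided $x_i$ is replaced by $1/\alpha$ in that polynomial. After clearing denominators, we may therefore apply $R_r$ term by term to an expansion (\ref{expand}). Note that $R_r(uF)$ is $R_{u^{-1}(r)}F$ with the variables renamed.

Put $\Delta_k=\partial_{r-1}\cdots\partial_k$ for $0\le k\le r$, with $\Delta_r$ the identity. For $\Phi$ in the linear span of $C_r(f)$, define
$$\hat\Phi=f(x_0)\Phi,\qquad
\Theta_k\Phi=\prod_{i=0}^{r-1}(1-\alpha x_i)\cdot R_r\Delta_k\hat\Phi.$$
This makes sense: if $\Phi\in C_r(f)$, then $\Delta_k\hat\Phi$ lies in $C_{r+1}(f)$, with variables numbered from $0$, and is tame by Lemma \ref{cone}(c).

\medskip\noindent{\it Step 1. If $\Phi\in C_r(f)$, then $\Theta_k\Phi\in C_r(f_1)$, in the variables $x_0,\dots,x_{r-1}$.}

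Write $F=\Delta_k\hat\Phi=\sum_nF_nx_r^n$. With $h_j$ the complete symmetric polynomials,
$$\partial_{r+n-1}\cdots\partial_rF=\sum_{j\ge0}F_{n+j}\,h_j(x_r,\dots,x_{r+n}).$$
This series becomes positive when multiplied by $\prod_{i<0}f(x_i)$. Set the variables outside $I=\{-m,\dots,r+m\}$ to zero, divide by $c_n$, and apply LIM to each coefficient. Since $F_{n+j}/c_n$ goes to $\alpha^jR_rF$, the series
$$\prod_{i=-m}^{-1}f(x_i)\cdot R_rF\cdot\prod_{i=r}^{r+m}(1-\alpha x_i)^{-1}$$
is positive on $I$. Multiplication by $\prod_{i\in I}(1-\alpha x_i)$ turns it into $\Theta_k\Phi\prod_{i=-m}^{-1}f_1(x_i)$, which proves the claim.

\medskip\noindent{\it Step 2. If $\Theta_k\Phi=0$ for all $k$, then $\Phi=0$.}

In the expansion (\ref{expand}) of $\Delta_k$, every $u$ has $u^{-1}(r)\ge k$. Equality holds only for the full word $s_{r-1}\cdots s_k$, whose coefficient is $\prod_{i=k}^{r-1}(x_r-x_i)^{-1}$. Descending induction on $k$ gives $R_k\hat\Phi=0$ for $k=r,\dots,0$. But $R_0\hat\Phi=\Phi$.

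\medskip\noindent{\it Step 3. We have $\Theta_j\iota_k=0$ for $j\ne k$, and}
$$\Theta_0\iota_0\Phi=\alpha^r\Phi(x_0,\dots,x_{r-1}),\qquad
\Theta_k\iota_k\Phi=\alpha^{r-1}f_1(x_0)\Phi(x_1,\dots,x_{r-1})\quad(k\ge1).$$

For $k=0$, Lemma \ref{cone}(c) applied to $f_1$ gives $R_i[f(x_0)\Phi]=0$ for $i\ge1$. So only the full word of $\Delta_0$ contributes, and the claims follow.

For $k\ge1$, put $E=f(x_0)f(x_1)\Phi(x_2,\dots,x_r)$. Then $R_iE=0$ for $i\ge2$, and we must compute $R_r\Delta_j\partial_{k-1}\cdots\partial_1E$.
\begin{itemize}
\item If $j>k$, the letter $s_k$ is absent. So $u^{-1}(r)>k$ in every term, and the result is zero.
\item If $j=k$, the operator is $\Delta_1$ and only its full word contributes. It gives
$$f(x_0)\Phi(x_1,\dots,x_{r-1})\prod_{i=1}^{r-1}(\alpha^{-1}-x_i)^{-1},$$
as required.
\item If $j<k$, use the relation $\Delta_j\partial_i=\partial_{i-1}\Delta_j$ for $j<i<r$. When $j\ge1$ this produces a factor $\partial_j^2=0$. When $j=0$ it makes $\partial_0$ act first, and $\partial_0E=0$.
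\end{itemize}

\medskip\noindent{\it Conclusion.} Step 3 proves uniqueness. For existence, let $\Phi\in C_r(f)$. When $k\ge1$, the series $\Theta_k\Phi$ is $f_1(x_0)$ times a series in $x_1,\dots,x_{r-1}$. By Step 1 and Lemma \ref{cone}(b), we can therefore choose each $\Phi_k$ in the required cone so that $\Theta_k\iota_k\Phi_k=\Theta_k\Phi$. By Steps 3 and 2, $\Phi-\sum\iota_k\Phi_k=0$.
\end{proof}

\section{The Plancherel case}

In this section $f=e^z$, so every $\zeta\in[0,1]^r$ is admissible. By Lemma \ref{cone}(c), the elements of $C_r(e^z)$ are entire functions.

\begin{lemma}\label{distinct}
The functions $\Phi_\zeta$, $\zeta\in[0,1]^r$, are nonzero and pairwise nonproportional.
\end{lemma}

\begin{proof}
By (\ref{expand}), $\Phi_\zeta=\sum_{u\le\sigma}\rho_u\exp(\sum_i\zeta_i^+x_{u(i)})$. Among the permutations taking $\zeta^+$ to $\zeta$, the permutation $\sigma$ is the least in the Bruhat order. So $e^{\zeta\cdot x}$ arises only from $u=\sigma$, and has a nonzero coefficient. Distinct exponentials are linearly independent over the rational functions, whence $\Phi_\zeta\ne0$.

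If $\Phi_\zeta$ is proportional to $\Phi_{\zeta'}$, then $e^{\zeta\cdot x}$ occurs in $\Phi_{\zeta'}$. So $\zeta^+=\zeta'^+$ and $\sigma\le\sigma'$. By symmetry $\sigma=\sigma'$, and thus $\zeta=\zeta'$.
\end{proof}

Lemma \ref{cone}(c) now gives $\Phi_\zeta(0)>0$. Put $E_\zeta=\Phi_\zeta/\Phi_\zeta(0)$.

Let $V_r$ be the set of finitary permutations of $\{1,2,\dots\}$ with descents in $\{1,\dots,r\}$. For $v\in V_r$, let $S_v$ be the ordinary Schubert polynomial, obtained from $\Sch_v$ by setting $x_i=0$ for $i\le0$. These polynomials form a basis of $\R[x_1,\dots,x_r]$. For a number $t$ we write $x+t$ for $(x_1+t,\dots,x_r+t)$.

\begin{lemma}\label{monotone}
If $\Phi\in C_r(e^z)$ and $t>0$, then all coefficients of $\Phi(x-t)$ in the basis $\{S_v\}$ are nonnegative.
\end{lemma}

\begin{proof}
Fix $v\in V_r$, and take $M>r$ so large that $v$ permutes $\{1,\dots,M\}$. Consider the variety of flags $L_1\subset\dots\subset L_r\subset\C^M$ with $\dim L_i=i$, and put $L_0=0$ and $x_i=-c_1(L_i/L_{i-1})$. Integration over its Schubert variety $X_v$ of dimension $\ell(v)$ extracts the coefficient of $S_v$ from a polynomial in $x_1,\dots,x_r$.

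Let $P$ be the projective space of hyperplanes $H\subset\C^{b+1}$, and let $\theta=c_1(\C^{b+1}/H)$. Then $\int_P\theta^b=1$. On $P\times X_v$ consider the subbundles
$$E_i=H\otimes\C^M+\C^{b+1}\otimes L_i\ \subset\ \C^{b+1}\otimes\C^M,\qquad 0\le i\le r.$$
Here $c_1(E_0^*)=M\theta$. Also $E_i/E_{i-1}=(\C^{b+1}/H)\otimes(L_i/L_{i-1})$, so that $-c_1(E_i/E_{i-1})=x_i-\theta$.

Apply (S4) to the positive series $\Phi\exp(\sum_{i\le0}x_i)$. With $\nabla=\sum_{i=1}^r\partial/\partial x_i$, we obtain
$$0\le\int_{P\times X_v}e^{M\theta}\Phi(x-\theta)=\frac1{b!}\,[S_v]\,(M-\nabla)^b\Phi.$$
Now take $b=\lfloor tM\rfloor$ and let $M\to\infty$. We have $\binom bkM^{-k}\le t^k/k!$, and $\nabla^k\Phi$ is dominated coefficientwise by $r^k\Phi(0)e^{x_1+\dots+x_r}$. By dominated convergence, $(1-\nabla/M)^b\Phi$ tends coefficientwise to $\Phi(x-t)$.
\end{proof}

This property allows an inversion in the style of Post and Widder \cite{Widder}. For $v\in V_r$ put
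$$a(v)=(v(1)-1,\dots,v(r)-1),\qquad K_{v,t}(x)=\frac{S_v(t+x_1,\dots,t+x_r)}{S_v(t,\dots,t)}.$$
The vector $a(v)$ is an arbitrary sequence of distinct nonnegative integers. Let $\lambda$ be its decreasing rearrangement, and define $\pi$ by $a_{\pi(i)}=\lambda_i$. Then $v\pi$ is the dominant permutation with code $\lambda$, its length is $\ell(v)+\ell(\pi)$, and $S_{v\pi}=x^\lambda$. Hence
\begin{equation}\label{dominant}
S_v=\partial_\pi x^\lambda.
\end{equation}

\begin{lemma}\label{kernel}
If $t\to\infty$ and $a(v)/t\to\zeta\in[0,1]^r$, then $K_{v,t}\to E_\zeta$ locally uniformly on $\C^r$. Each $E_\zeta$ is the Laplace transform of a probability measure on $[0,1]^r$.
\end{lemma}

\begin{proof}
Passing to a subsequence, assume that $\pi$ is constant. Then $\pi=\sigma\tau$ with lengths adding, where $\sigma$ is attached to $\zeta$ and $\tau$ permutes only equal entries of $\zeta^+$.

The polynomial $Q=\partial_\tau x^\lambda$ is a Schubert polynomial, so its coefficients are nonnegative. The operator $\partial_i$ replaces two exponents by exponents lying between them. So every exponent vector of $Q$, divided by $t$, tends to $\zeta^+$, uniformly. Consequently
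$$G_t(x)=Q(1+x/t)/Q(1,\dots,1)\to e^{\zeta^+\cdot x}$$
locally uniformly. By (\ref{dominant}), $K_{v,t}=\partial_\sigma G_t/(\partial_\sigma G_t)(0)$. Divided differences are continuous on entire functions, and $\Phi_\zeta(0)>0$. This gives the convergence.

Finally, $K_{v,t}$ is a convex combination of functions $\prod_i(1+x_i/t)^{b_i}$ with $0\le b_i\le\lambda_1$. A limit of such combinations is a Laplace transform as stated.
\end{proof}

\begin{proposition}\label{plancherel}
The extreme rays of $C_r(e^z)$ are exactly those spanned by the $\Phi_\zeta$, $\zeta\in[0,1]^r$.
\end{proposition}

\begin{proof}
Let $\Phi\in C_r(e^z)$ with $\Phi(0)=1$. Expand $\Phi(y-t)$ by Lemma \ref{monotone} and substitute $y=x+t$. The expansion has nonnegative terms and represents an entire function, so it converges absolutely. We get
\begin{equation}\label{mixture}
\Phi(x)=\sum_{v\in V_r}m_t(v)K_{v,t}(x)
\end{equation}
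with a probability distribution $m_t$ on $V_r$.

We show that $m_t\{\lambda_1\ge(1+\epsilon)t\}\to0$ for every $\epsilon>0$. By (\ref{dominant}), $S_v(1,\dots,1)\le(1+\lambda_1)^{r^2}$. Further divided differences turn $S_v$ into $\partial_{w_0}x^\lambda$, a Schur polynomial of degree $\lambda_1-r+1$ in $x_1$. They never raise the largest exponent. So some monomial of $S_v$ has an exponent at least $\lambda_1-r$, and its coefficient is a positive integer.

Evaluate (\ref{mixture}) at each of the $r$ points having one coordinate $\epsilon t$ and the others zero, and add the results. By Lemma \ref{cone}(c),
$$\sum_vm_t(v)\,\frac{(1+\epsilon)^{\lambda_1-r}}{(1+\lambda_1)^{r^2}}\le re^{\epsilon t}.$$
Since $(1+\epsilon)\log(1+\epsilon)>\epsilon$, the claim follows from Markov's inequality.

Along a subsequence, the law of $a(v)/t$ under $m_t$ thus converges to a probability measure $m$ on $[0,1]^r$. For $x\in[-1,0]^r$ and $t\ge1$ we have $0\le K_{v,t}(x)\le1$. So Lemma \ref{kernel} and (\ref{mixture}) give
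$$\Phi=\int E_\zeta\,m(d\zeta)$$
on that cube, and then everywhere by analyticity. All the $E_\zeta$ lie in $C_r(e^z)$, so an extreme $\Phi$ must be one of them.

Conversely, the last formula shows that every element of the cone is the Laplace transform of a positive measure. The function $e^{\zeta^+\cdot x}$ is the transform of a point mass, so it is extreme. By Proposition \ref{fibre} and Lemma \ref{shift}, so is $\Phi_\zeta=\partial_\sigma e^{\zeta^+\cdot x}$.
\end{proof}

\section{Completeness of the description of the boundary}

\begin{proposition}\label{rays}
For every Edrei function $f$ and every $r\ge0$, the map $\zeta\mapsto\Phi_\zeta$ is a bijection from the admissible sequences in $A(f)^r$ onto the extreme rays of $C_r(f)$. In particular, $\Phi_\zeta(0)>0$.
\end{proposition}

\begin{proof}
For $f=e^{\gamma z}$ with $\gamma>0$, rescale the variables and use Lemma \ref{distinct} and Proposition \ref{plancherel}. For $f=1$ the cone consists of constants, by Lemma \ref{cone}(c).

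Put $f_j=f\prod_{i\le j}(1-\alpha_iz)$, and let $f_\infty$ be $f$ with all poles removed. We show that the assertion for $f_\infty$ implies the assertion for $f$.

By Proposition \ref{peel}, an extreme ray of $C_r(f)$ is the image of a unique extreme ray under a unique map $\iota_{k_1}$, and all such images are extreme. Repeat this with $\alpha_2,\alpha_3,\dots$ to obtain indices $k_1,k_2,\dots$. Each nonzero index lowers the number of variables, so at most $r$ of them are nonzero. What remains after the last nonzero index is an extreme ray of a cone $C_{r'}(f_j)$ that lies in
$$\bigcap_{i\ge j}C_{r'}(f_i)=C_{r'}(f_\infty).$$
This equality follows from Lemma \ref{cone}(b) and passage to the limit. By Proposition \ref{peel}, each $C_{r'}(f_{i+1})$ is a face of $C_{r'}(f_i)$, so the intersection is a face of each of these cones.

Thus the extreme rays of $C_r(f)$ correspond bijectively to the sequences $(k_j)$ together with an extreme ray of $C_{r'}(f_\infty)$. By assumption the latter is spanned by a unique $\Phi_{\zeta'}$.

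When $\alpha_j>0$, the set $A(f_{j-1})$ is $A(f_j)$ with one further atomic cut $|f_{j-1}|$. This cut is the largest, and its function is $f_{j-1}$. By Proposition \ref{construct}(c), applying $\iota_{k_j}$ with $k_j\ge1$ inserts this cut at position $k_j$. The index $k_j=0$ leaves it unused. Every admissible $\zeta\in A(f)^r$ arises exactly once in this way, which proves the implication.

Now $(f_\infty)^*$ has no zeros, and removing its poles leaves $e^{\gamma z}$. So the assertion holds for $(f_\infty)^*$. By Lemma \ref{cone}(d) and Proposition \ref{construct}(d) it holds for $f_\infty$, and hence for $f$. Positivity of $\Phi_\zeta(0)$ follows from Lemma \ref{cone}(c).
\end{proof}

\begin{theorem}\label{main}
Let $D\subset\Z$ be finite, with $\min D=0$ and $\max D=r$. The boundary of $\W_D$ is in bijection with the pairs $(f,\zeta)$, where $f$ is an Edrei function of mass one, and $\zeta\in A(f)^r$ is an admissible sequence with $\zeta_i\le\zeta_{i+1}$ for all $i\in\{1,\dots,r-1\}\setminus D$. The corresponding probability function is
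$$p_{f,\zeta}(w)=\frac1{\Phi_\zeta(0)}\,\partial_w\Big[\Phi_\zeta\prod_{i\le0}f(x_i)\Big](0).$$
Every probability function on $\W_D$ is a unique mixture of these functions.
\end{theorem}

\begin{proof}
For $D=[0,r]$, combine Propositions \ref{fibre} and \ref{rays}. For general $D$, the probability functions on $\W_D$ form the face defined by $\partial_i\Psi=0$ for $i\notin D$. By Proposition \ref{construct}(b) and the nonvanishing of $\Phi_{s_i\zeta}$, this condition on $p_{f,\zeta}$ is equivalent to the stated inequalities. Uniqueness of the mixture was noted in Section 2.
\end{proof}

We turn to the whole weak order. Let ${\cal E}$ be the set of all functions $p_{f,\zeta}$, for all $r$, together with their translates along $\Z$.

\begin{theorem}\label{whole}
Let $p$ be a probability function on $\W$. For every $K$ there is a probability function on $\W_D$, $D=\{-K-1,\dots,K\}$, that agrees with $p$ on all permutations of $\{-K,\dots,K\}$. If $p$ is extreme, it is a pointwise limit of elements of $\cal E$.
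\end{theorem}

\begin{proof}
Let $d(w)$ be the number of reduced words of $w$. Then $\sum_{\ell(w)=n}d(w)p(w)=1$, and each coefficient of $\Sch_w$ is at most $d(w)$. So $\Psi=\sum p(w)\Sch_w$ converges coefficientwise.

For $M>K$, set $x_i=0$ for $K<|i|\le M$ and renumber the outer variables, keeping $x_{-K},\dots,x_K$ in place. By (S5) the result is $\sum p_M(w)\Sch_w$ with $p_M\ge0$. The operator (\ref{xi}) is defined through a variable placed to the left of all others, so it commutes with this substitution. Hence $p_M$ is a probability function. It agrees with $p$ on the permutations of $\{-K,\dots,K\}$.

The coefficient of $x_j$ in $\Psi$ is $\sum_{i\ge j}p(s_i)$. Therefore
$$\epsilon_M:=\sum_{i\notin D}p_M(s_i)=\sum_{i>M}p(s_i)+\sum_{i<-M-1}p(s_i)\to0.$$
Iterating (\ref{rec}) from $s_i$ shows that, on each level, the sum of $p_M$ over the vertices with descent $i$ is at most $p_M(s_i)$. So on each level the sum of $p_M$ outside $\W_D$ is at most $\epsilon_M$. Any limit point of $(p_M)$ is thus a probability function on $\W_D$, which proves the first claim.

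By Theorem \ref{main}, $p$ lies in the closed convex hull of $\cal E$. Consider the functions $q\ge0$ with $q(e)\le1$ that satisfy $q(w)\ge\sum_{w\nearrow w'}q(w')$ for all $w$. They form a compact convex set containing that hull, and the probability functions form a face of it. So an extreme $p$ is an extreme point of the hull. By Milman's converse to the Krein--Milman theorem, it lies in the closure of $\cal E$.
\end{proof}

\section{Complements and open questions}

\subsection{Descents of the random word}
The parameter $f$ can be read from the zigzag shape of the word. By (\ref{BJS}), $F_w$ is the sum, over reduced words $b_1\ldots b_n$ of $w$, of the fundamental quasisymmetric function indexed by the ascent set of $b$. Hence, by (\ref{stanley}), the probability that $a_n\ldots a_1$ has a given ascent set is the coefficient of the corresponding fundamental function in $\prod f(y_i)$. By \cite{Gessel} this is a ribbon Schur function evaluated at the parameters of $f$. In particular,
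$$f(z)=\sum_{n\ge0}{\mathbb P}(a_1<a_2<\dots<a_n)\,z^n.$$
The law of the ascent pattern does not depend on $\zeta$.

\subsection{Crossings of wires}
Under $p_{f,\zeta}$, two wires $1\le i<j\le r$ cross almost surely if $\zeta_i>\zeta_j$, and almost surely never cross otherwise.

Indeed, if $p_{f,\zeta}(w)>0$, then $\partial_w\partial_\sigma$ does not annihilate the product in (\ref{answer}). So $\ell(w\sigma)=\ell(w)+\ell(\sigma)$, and $w\sigma$ has no descent between equal entries of $\zeta^+$. This means that $w$ inverts no pair with $\zeta_i\le\zeta_j$.

On the other hand, repeated use of Proposition \ref{construct}(b) gives positive probability to the permutation that inverts all pairs with $\zeta_i>\zeta_j$. That all these pairs eventually cross is a tail event. It therefore has probability one, by extremality.

\subsection{Speeds of wires}
Vershik and Kerov \cite{VK} identified $\alpha_j$ and $\beta_j$ with the frequencies of rows and columns. We expect, but do not prove, that a wire whose cut is the atomic cut attached to $\alpha_j$ or $\beta_j$ has asymptotic speed $\alpha_j$ or $-\beta_j$. A cut inside the gap should correspond to motion on the scale $\sqrt n$, like that of the second class particle in \cite{RS}.

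\begin{problem}
Prove this law of large numbers, and determine the Martin boundary of $\W_D$.
\end{problem}

\subsection{Infinitely many descents}
Theorem \ref{whole} does not say which limits of elements of $\cal E$ are extreme probability functions. The first letter of the word can escape to infinity in such a limit.

\begin{problem}
Is an extreme probability function on $\W$ determined by $f$ and a two-sided sequence of cuts? Which sequences occur?
\end{problem}

\begin{thebibliography}{99}
\small
\bibitem{ASW} M. Aissen, I. J. Schoenberg and A. M. Whitney, On the generating functions of totally positive sequences I, {\it J. Analyse Math.} 2 (1952), 93--103.
\bibitem{AHRV} O. Angel, A. E. Holroyd, D. Romik and B. Vir\'ag, Random sorting networks, {\it Adv. Math.} 215 (2007), 839--868.
\bibitem{BS} N. Bergeron and F. Sottile, Schubert polynomials, the Bruhat order, and the geometry of flag manifolds, {\it Duke Math. J.} 95 (1998), 373--423.
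\bibitem{BJS} S. Billey, W. Jockusch and R. P. Stanley, Some combinatorial properties of Schubert polynomials, {\it J. Algebraic Combin.} 2 (1993), 345--374.
\bibitem{EG} P. Edelman and C. Greene, Balanced tableaux, {\it Adv. Math.} 63 (1987), 42--99.
\bibitem{Edrei} A. Edrei, On the generating functions of totally positive sequences II, {\it J. Analyse Math.} 2 (1952), 104--109.
\bibitem{Fulton} W. Fulton, {\it Young Tableaux}, Cambridge University Press, 1997.
\bibitem{Gessel} I. Gessel, Multipartite $P$-partitions and inner products of skew Schur functions, {\it Contemp. Math.} 34 (1984).
\bibitem{GO} A. Gnedin and G. Olshanski, Coherent permutations with descent statistic and the boundary problem for the graph of zigzag diagrams, {\it Int. Math. Res. Not.} (2006).
\bibitem{GR} V. Gorin and M. Rahman, Random sorting networks: local statistics via random matrix laws, {\it Probab. Theory Related Fields} 175 (2019).
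\bibitem{HPSW} Z. Hamaker, O. Pechenik, D. Speyer and A. Weigandt, Derivatives of Schubert polynomials and proof of a determinant conjecture of Stanley, {\it Algebr. Comb.} 3 (2020).
\bibitem{KOO} S. Kerov, A. Okounkov and G. Olshanski, The boundary of the Young graph with Jack edge multiplicities, {\it Int. Math. Res. Not.} (1998), 173--199.
\bibitem{Kleiman} S. Kleiman, The transversality of a general translate, {\it Compositio Math.} 28 (1974), 287--297.
\bibitem{LLS} T. Lam, S. J. Lee and M. Shimozono, Back stable Schubert calculus, {\it Compositio Math.} 157 (2021), 883--962.
\bibitem{LT} C. Lecouvey and P. Tarrago, Alcove random walks, $k$-Schur functions and the minimal boundary of the $k$-bounded partition poset, {\it Algebr. Comb.} 4 (2021).
\bibitem{Matveev} K. Matveev, Macdonald-positive specializations of the algebra of symmetric functions: proof of the Kerov conjecture, {\it Ann. of Math.} 189 (2019), 277--316.
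\bibitem{Nenashev} G. Nenashev, Differential operators on Schur and Schubert polynomials, preprint, 2020.
\bibitem{PS} A. Postnikov and R. P. Stanley, Chains in the Bruhat order, {\it J. Algebraic Combin.} 29 (2009), 133--174.
\bibitem{RS} D. Romik and P. \'Sniady, Jeu de taquin dynamics on infinite Young tableaux and second class particles, {\it Ann. Probab.} 43 (2015), 682--737.
\bibitem{Stanley} R. P. Stanley, On the number of reduced decompositions of elements of Coxeter groups, {\it European J. Combin.} 5 (1984), 359--372.
\bibitem{Tarrago} P. Tarrago, Zigzag diagrams and Martin boundary, {\it Ann. Probab.} 46 (2018).
\bibitem{Thoma} E. Thoma, Die unzerlegbaren, positiv-definiten Klassenfunktionen der abz\"ahlbar unendlichen, symmetrischen Gruppe, {\it Math. Z.} 85 (1964), 40--61.
\bibitem{VK} A. M. Vershik and S. V. Kerov, Asymptotic theory of characters of the symmetric group, {\it Funct. Anal. Appl.} 15 (1981), 246--255.
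\bibitem{Widder} D. V. Widder, {\it The Laplace Transform}, Princeton University Press, 1941.
\end{thebibliography}

\end{document}
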